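\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\KK{\mathbb K}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\eps{\varepsilon}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bt{\mathbf t}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Kernel operators on graphs with an excluded minor]{Weighted inequalities for discrete kernel operators on graphs with an excluded minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D15, 47B37, 31C20, 05C83}
\keywords{Weighted inequality, kernel operator, supremum operator, Green function, graph minor}

\begin{abstract}
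We study the two-weight inequality
\[
\Bigg(\sum_x\Bigg(\sum_yK(x,y)a_y\Bigg)^qw_x\Bigg)^{\frac1q}\le C\Bigg(\sum_ya_y^pv_y\Bigg)^{\frac1p},
\]
where $K(x,y)$ is the supremum, or the sum, of the weights of the walks from $y$ to $x$ in a directed graph. The graph is only required to be planar or, more generally, to exclude some minor. For $1<p<q<\infty$ we prove that Muckenhoupt's condition is necessary and sufficient in the case of the supremum. In the case of the sum, which covers Green functions of all transient Markov chains on the graph, the inequality is characterized by testing on minima of two rows of $K$. Either criterion is valid on a minor-closed class of graphs if and only if the class omits some graph. For $p=q$ and weights supported on $N$ points, testing determines the best constant up to a power of the iterated logarithm $\log^*N$.
\end{abstract}

\maketitle

\section{Introduction}

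This paper concerns the following question: for which nonnegative kernels can a two-weight inequality be decided by a simple condition? We shall show that a large part of the answer is topological. It depends on the graph along which the operator carries mass, and not on monotonicity or regularity of the kernel.

The model result is the theorem of Muckenhoupt~\cite{Mu} and Bradley~\cite{Br}. For $p\le q$, the norm of the Hardy operator is equivalent to the supremum, over one point, of a product of two norms. Bloom and Kerman~\cite{BK}, Oinarov~\cite{Oi} and Stepanov~\cite{St} extended it to \textit{regular kernels}. These are the kernels $U(i,n)$, $i\le n$, which are nonincreasing in $i$, nondecreasing in $n$ and satisfy, for some $\kappa\ge1$,
\begin{equation}\label{E:reg}
U(i,n)\le\kappa\,\big(U(i,j)+U(j,n)\big),\qquad i\le j\le n.
\end{equation}
The remaining exponents were settled by K\v repela~\cite{Kr}. Gogatishvili, Pick and \"Unver~\cite{GPU} obtained the discrete theory and treated operators in which a sum is followed by a supremum with a regular kernel.

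Criteria of the same shape have been found in a few other situations, each time by a method tied to the geometry at hand. The Hardy operator on a tree was characterized by Evans, Harris and Pick~\cite{EHP}, and Vasil'eva~\cite{Va} showed that for $p<q$ a condition of Muckenhoupt type is enough. The two-dimensional Hardy operator was characterized by Sawyer~\cite{Sa1}, and Stepanov and Ushakova~\cite{SU} showed that for $p<q$ one of his three conditions is enough. For potentials there are the testing conditions of Sawyer~\cite{Sa2} and their extensions to kernels adapted to a quasi-metric~\cite{VW}.

We shall work with the following class of kernels. Let $G$ be a directed graph with a countable vertex set $V$ and a positive weight on each arc. The \textit{weight of a walk} is the product of the weights of its arcs; a walk with no arc has weight $1$. For $1\le r\le\infty$, the \textit{walk kernel of order $r$} is
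\begin{equation*}
K(x,y)=\Big(\sum_{\Gamma\colon y\to x}\operatorname{weight}(\Gamma)^r\Big)^{\frac1r},\qquad x,y\in V.
\end{equation*}
Here $\Gamma$ runs through the directed walks from $y$ to $x$, and the supremum is taken if $r=\infty$. We put $K(x,y)=0$ if there is no such walk, and we always assume that $K$ is finite.

Every nonnegative matrix is part of a walk kernel, so some hypothesis is needed. Ours is that $G$, with the directions ignored, is \textit{$\KK_h$-minor-free}. This means that $G$ does not contain $h$ disjoint connected sets of vertices any two of which are joined by an edge. Planar graphs have this property with $h=5$.

For $r=\infty$ this class contains the Hardy operators on $\Z$, on $\Z^2$ and on trees. It contains the regular kernels, in the sense of Proposition~\ref{P:regular}. It also contains summation over all ancestors in any planar directed graph, and the kernel $e^{-\varrho(x,y)}$ for the shortest-path metric $\varrho$ of any planar graph with arbitrary edge lengths. For $r=1$ it contains the Green function of every transient Markov chain on a planar graph, with no ellipticity or reversibility. It also contains the composition of any number of Hardy and Copson operators with arbitrary intermediate weights, for which $G$ is a strip in $\Z^2$.

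We characterize the two-weight inequality for all these kernels when $1<p<q<\infty$, with constants depending only on $p$, $q$ and $h$. We also show that, among minor-closed classes of graphs, our hypothesis is exactly the right one. When $p=q$ we fall slightly short of a characterization: the necessary and the sufficient condition differ by a power of $\log^*N$. The ranges $q<p$ and $p\le1$ are not considered.

The proofs do not use discretizing sequences. We isolate a property of kernels, called thinness, and derive it from the absence of a minor. We then exploit it by sampling rows at random according to an extremal function. Three ingredients are borrowed. The normalization by an extremal function is the converse of Schur's test (see~\cite{HS}). Counting in a random sample is the method of Clarkson and Shor~\cite{CS}. The passage from almost disjoint paths to a minor is known in graph theory (compare~\cite{KL}).

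Section~\ref{S:2} contains the results for $p<q$ and Section~\ref{S:3} the result for $p=q$. They are proved in Sections~\ref{S:4} and~\ref{S:5}, respectively.

A \textit{weight} is a nonnegative function on a countable set, and we identify it with a measure. We write $\|f\|_{p,\sigma}=(\sum_y|f(y)|^p\sigma_y)^{1/p}$ and $p'=\frac p{p-1}$, and we put $0\cdot\infty=0/0=0$. Given a kernel $K\colon X\times Y\to[0,\infty)$, we write $K(f\sigma)(x)=\sum_yK(x,y)f(y)\sigma_y$ and denote the transposed kernel by $K^*$. The substitution $a=f\sigma$, $\sigma=v^{1-p'}$ turns the inequality in the abstract into
\begin{equation}\label{E:main}
\|K(f\sigma)\|_{q,w}\le C\|f\|_{p,\sigma}\qquad\text{for every $f\ge0$},
\end{equation}
and $C\in[0,\infty]$ always stands for the best constant in~\eqref{E:main}. Unless we say otherwise, the constants implied by $\lesssim$ and $\approx$, and the positive exponents denoted by $c$, depend only on $p$, $q$ and $h$ (or on the number $d$ of Definition~\ref{D:thin}). They may change from line to line.

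\section{Kernel operators in the case $p<q$}\label{S:2}

We begin with walk kernels of order $\infty$. For them the classical theorem holds word for word.

\begin{theorem}\label{T:muck}
Let $1<p<q<\infty$. Let $K$ be a walk kernel of order $\infty$ on a $\KK_h$-minor-free graph and let $w,\sigma$ be weights on $V$. Then~\eqref{E:main} holds with a finite constant if and only if
\begin{equation*}
A:=\sup_{z\in V}\Bigg(\sum_xK(x,z)^qw_x\Bigg)^{\frac1q}\Bigg(\sum_yK(z,y)^{p'}\sigma_y\Bigg)^{\frac1{p'}}<\infty.
\end{equation*}
Moreover, $A\le C\lesssim A$.
\end{theorem}

Suppose that all arcs have weight $1$, and write $y\preceq x$ if there is a walk from $y$ to $x$. The operator is then the Hardy operator of the graph, and
\[
A=\sup_z\,w(\{x:z\preceq x\})^{\frac1q}\,\sigma(\{y:y\preceq z\})^{\frac1{p'}}.
\]
Rooted trees and the grid $\Z^2$ give the criterion of~\cite{Va} and the discrete form of that of~\cite{SU}.

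Theorem~\ref{T:muck} passes to iterated operators involving a supremum. No assumption on the outer kernel is needed.

\begin{theorem}\label{T:sup}
Let $p$, $q$, $K$ and $\sigma$ be as in Theorem~\ref{T:muck}. Let $w$ be a weight on a countable set $Z$ and let $U\colon V\times Z\to[0,\infty)$ be arbitrary. Then the best constant $C'$ in
\begin{equation*}
\Bigg(\sum_{n\in Z}w_n\Big[\sup_{x\in V}U(x,n)K(f\sigma)(x)\Big]^q\Bigg)^{\frac1q}\le C'\|f\|_{p,\sigma},\qquad f\ge0,
\end{equation*}
satisfies
\begin{equation*}
C'\approx\sup_{z\in V}\Bigg(\sum_{n\in Z}w_n\Big[\sup_{x\in V}U(x,n)K(x,z)\Big]^q\Bigg)^{\frac1q}\|K(z,\cdot)\|_{p',\sigma}.
\end{equation*}
\end{theorem}

When $G$ is the directed path $\Z$ and $U$ is regular, this is the case $1<p<q$ of~\cite[Theorem~3.11(i)]{GPU}.

We now turn to walk kernels of arbitrary order. The only property of them which we shall use can be stated with no reference to a graph. By a \textit{row} of $K$ at $x$ we mean a function $y\mapsto tK(x,y)$ with $t>0$.

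\begin{definition}\label{D:thin}
Let $\phi_1,\dots,\phi_n$ be rows of a kernel $K\colon X\times Y\to[0,\infty)$, repetitions being allowed. Two distinct indices $i,j$ are \textit{neighbours} if
\begin{equation}\label{E:neigh}
\min\{\phi_i(y),\phi_j(y)\}>\sum_{l\ne i,j}\phi_l(y)\qquad\text{for some $y\in Y$}.
\end{equation}
Let $d$ be a positive integer. We say that $K$ is \textit{$d$-thin} if, for every $n$, any $n$ rows give rise to at most $dn$ unordered pairs of neighbours.
\end{definition}

\begin{theorem}\label{T:thin}
For every $h$ there is a $d$ with the following property. If $K$ is a walk kernel of order $r\in[1,\infty]$ on a $\KK_h$-minor-free graph, then $K$ and $K^*$ are $d$-thin.
\end{theorem}

For a positive integer $m$, we define the testing constant
\begin{equation*}
T_m:=\sup_\phi\frac{\|K(\phi^{p'-1}\sigma)\|_{q,w}}{\|\phi^{p'-1}\|_{p,\sigma}}.
\end{equation*}
Here $\phi$ runs through the pointwise minima of $m$ rows at points of $\supp w$, and the quotient is $\infty$ if its denominator is. Since
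\begin{equation}\label{E:row}
w_x^{\frac1q}\|K(x,\cdot)\|_{p',\sigma}\le C\qquad\text{for every $x$},
\end{equation}
we always have $T_m\le C$. We denote by $T_m^*$ the same quantity for the dual inequality, that is, with $(K,p,q,\sigma,w)$ replaced by $(K^*,q',p',w,\sigma)$.

\begin{theorem}\label{T:test}
Let $1<p<q<\infty$, let $K$ be a $d$-thin kernel and let $w,\sigma$ be weights. Then~\eqref{E:main} holds with a finite constant if and only if $T_2<\infty$. Moreover, $T_2\le C\lesssim T_2$.

In particular, this is true for all walk kernels, of any order, on $\KK_h$-minor-free graphs.
\end{theorem}

Thus it is enough to test on $\min\{K(x_1,\cdot),tK(x_2,\cdot)\}^{p'-1}$. These functions depend on two points and one number, and no dual condition is required.

The hypothesis on the graph cannot be dropped.

\begin{theorem}\label{T:sharp}
Let $1<p<q<\infty$ and $1\le r\le\infty$. Let $\mathcal C$ be a class of finite graphs closed under taking minors. Then the following three statements are equivalent.

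\textup{(i)} The class $\mathcal C$ omits at least one finite graph.

\textup{(ii)} The quotient $C/A$ is bounded over all walk kernels of order $\infty$ on directed graphs with underlying graph in $\mathcal C$, and all weights.

\textup{(iii)} The quotient $C/T_2$ is bounded over all walk kernels of order $r$ on such graphs, and all weights.
\end{theorem}

Finally, we record how regular kernels fit into this picture.

\begin{proposition}\label{P:regular}
A regular kernel on a finite interval of $\Z$ is equivalent, with constants depending only on $\kappa$, to a submatrix of a walk kernel of order $\infty$ on a $\KK_9$-minor-free graph.
\end{proposition}

\section{Kernel operators in the case $p=q$}\label{S:3}

On the diagonal, Muckenhoupt's condition is insufficient already for the two-dimensional Hardy operator~\cite{Sa1}. We therefore use testing, now on both sides. Let $\log^*N$ be the number of times $\log_2$ has to be applied to $N$ to obtain a number not exceeding $1$. For instance, $\log^*N\le5$ for $N\le2^{65536}$.

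\begin{theorem}\label{T:diag}
Let $1<p=q<\infty$ and let $K$ and $K^*$ be $d$-thin. Assume that each of the weights $w,\sigma$ is supported on at most $N$ points, where $N\ge2$. Then
\begin{equation*}
\max\{T_3,T_3^*\}\le C\lesssim(\log^*N)^{c}\max\{T_3,T_3^*\}.
\end{equation*}
In particular, this is true for all walk kernels, of any order, on $\KK_h$-minor-free graphs.
\end{theorem}

For general kernels the loss can be a power of $N$, as the proof of Theorem~\ref{T:sharp} shows. We do not know whether the factor $(\log^*N)^c$ can be removed.

\section{Proofs of the results of Section~\ref{S:2}}\label{S:4}

We start with a lemma on graphs. It rests on a theorem of Mader~\cite{Ma}: for every finite graph $F$ there is a $d$ such that every simple graph with $n$ vertices and more than $dn$ edges contains a subdivision of $F$.

\begin{lemma}\label{L:minor}
For every $h$ there is a positive integer $d$ with the following property. Let $G$ be $\KK_h$-minor-free and let $H$ be a simple graph on $\{1,\dots,n\}$. Let $z_1,\dots,z_n$ be vertices of $G$, not necessarily distinct. Suppose that to each edge $ij$ of $H$ there corresponds a connected set $W_{ij}\subset V$ containing $z_i$ and $z_j$, and that edges without a common end have disjoint sets. Then $H$ has at most $dn$ edges.
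\end{lemma}

\begin{proof}
Let $F$ be obtained from $\KK_h$ by placing two new vertices on each edge, and take $d$ from Mader's theorem. Suppose that $H$ has more than $dn$ edges. Then it contains $h$ vertices, any two of which, $a$ and $b$, are joined by a path $P_{ab}$ with at least three edges, these paths being internally disjoint.

Let $S_a$ be the union of the sets $W_{ij}$ over the edges of these paths which contain $a$. Let $M_{ab}$ be the union over the edges of $P_{ab}$ which contain neither $a$ nor $b$. All these sets are connected. The sets $S_a$ are pairwise disjoint, and so are the sets $M_{ab}$. Moreover, $M_{ab}$ meets $S_a$ and $S_b$ and none of the other sets $S_{a'}$. Joining $S_a$ to $S_b$ by a shortest path inside $M_{ab}$, we obtain a $\KK_h$ minor of $G$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:thin}]
Reversing the arcs replaces $K$ by $K^*$, so it suffices to treat $K$. Let $\phi_i$ be a row at $x_i$, $i=1,\dots,n$, and suppose that~\eqref{E:neigh} holds for $i$, $j$ and $y$. Put
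\[
F_{ij}=\big\{z\in V:\phi_i(z)>\|(\phi_l(z))_{l\ne i,j}\|_{\ell^r}\big\}.
\]
Then $y\in F_{ij}$. We claim that some walk from $y$ to $x_i$ stays in $F_{ij}$.

Suppose not. For $z\notin F_{ij}$, let $\eta(z)$ be the $\ell^r$-norm of the weights of those walks from $y$ to $z$ whose only vertex outside $F_{ij}$ is the last one. Cutting walks at their first vertex outside $F_{ij}$, we get
\[
\phi_i(y)=\big\|(\eta(z)\phi_i(z))_{z\notin F_{ij}}\big\|_{\ell^r}
\le\big\|(\eta(z)\phi_l(z))_{z\notin F_{ij},\,l\ne i,j}\big\|_{\ell^r}
\le\big\|(\phi_l(y))_{l\ne i,j}\big\|_{\ell^r}.
\]
This contradicts $y\in F_{ij}$ and proves the claim.

In the same way, some walk from $y$ to $x_j$ stays in $F_{ji}$. Let $W_{ij}$ be the set of vertices of these two walks. It is connected and contains $x_i$ and $x_j$. On $W_{ij}$ we have $\max\{\phi_i,\phi_j\}>\phi_l$ for every $l\ne i,j$. Hence disjoint pairs of neighbours have disjoint sets $W_{ij}$, and Lemma~\ref{L:minor} applies.
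\end{proof}

The next lemma converts~\eqref{E:main} into a statement about a pair of random points.

\begin{lemma}\label{L:normal}
Let $1<p\le q<\infty$, let $\supp w$ be finite and let $0<C<\infty$. Then there are $f,g\ge0$ such that $\mu=g^{q'}w$ and $\nu=f^p\sigma$ are probability measures and the kernel
\begin{equation}\label{E:k}
k(x,y)=\frac{K(x,y)}{C\,g(x)^{q'-1}f(y)^{p-1}},\qquad x\in\supp\mu,\ y\in\supp\nu,
\end{equation}
satisfies
\begin{equation}\label{E:stoch}
\sum_yk(x,y)\nu_y=1\quad\text{for every $x$},\qquad\sum_xk(x,y)\mu_x=1\quad\text{for every $y$}.
\end{equation}
Moreover, if $\psi$ is a minimum of $m$ rows of $k$, then
\begin{equation}\label{E:transfer}
\|k(\psi^{p'-1}\nu)\|_{q,\mu}\le\frac{T_m}C\Big(\sum_y\psi(y)^{p'}\nu_y\Big)^{\frac1p}.
\end{equation}
\end{lemma}

\begin{proof}
By duality and compactness, there is a $g\ge0$ with $\|g\|_{q',w}=1$ and $\|K^*(gw)\|_{p',\sigma}=C$. Define $f$ by $K^*(gw)=Cf^{p-1}$. Then $\|f\|_{p,\sigma}=1$ and $\sum_xg(x)K(f\sigma)(x)w_x=C$. The case of equality in H\"older's inequality gives $K(f\sigma)=Cg^{q'-1}$ on $\supp w$. This proves~\eqref{E:stoch}.

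If $x\in\supp\mu$ and $f(y)=0$, then $K(x,y)=0$. Hence $f^{p-1}\psi$, extended by zero, agrees on $\supp\sigma$ with a minimum $\phi$ of $m$ rows of $K$ at points of $\supp w$. Inserting $\phi^{p'-1}=f\psi^{p'-1}$ in the definition of $T_m$ yields~\eqref{E:transfer}.
\end{proof}

Whenever we work with $k$, the letters $X$ and $Y$ denote $\supp\mu$ and $\supp\nu$. Clearly, $k$ is $d$-thin if $K$ is, and likewise for the transposes. The probability measure
\[
\pi(x,y)=k(x,y)\mu_x\nu_y
\]
has marginals $\mu$ and $\nu$. We write $\pi(\cdot\,|x)$ and $\pi(\cdot\,|y)$ for its conditional distributions. If $k(x,y)>0$, the \textit{level} $\ell(x,y)$ is the integer determined by
\[
1\le2^{\ell(x,y)}k(x,y)<2.
\]
Otherwise we put $\ell(x,y)=\infty$. Observe that
\begin{equation}\label{E:tail}
\pi(\{\ell>l\})\le2^{-l}\qquad\text{for every $l\in\Z$}.
\end{equation}

In the next two lemmas we are in the situation of Lemma~\ref{L:normal}, and $k$ is $d$-thin. A single row may have arbitrarily high peaks. The first lemma says that a second row removes all of them at once.

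\begin{lemma}\label{L:peak}
Let $\phi$ be a random row of $k$ such that $\E\phi(y)\le a$ for every $y$. Let $\phi_1,\phi_2$ be independent copies of $\phi$ and let $0<\eta\le1$. Then, with probability at least $1-\eta$,
\[
\min\{\phi_1(y),\phi_2(y)\}\le8da/\eta\qquad\text{for all $y\in Y$ simultaneously}.
\]
\end{lemma}

\begin{proof}
Take $n=\lceil4d/\eta\rceil+1$ independent copies. By symmetry, $1$ and $2$ are neighbours with probability at most $2d/(n-1)\le\eta/2$. Therefore, outside an event of probability at most $\eta$, the conditional probability given $(\phi_1,\phi_2)$ that they are not neighbours is at least $\frac12$. If they are not neighbours, then $\min\{\phi_1,\phi_2\}\le\sum_{l\ge3}\phi_l$ everywhere. Taking the expectation over $\phi_3,\dots,\phi_n$, we get $\frac12\min\{\phi_1,\phi_2\}\le(n-2)a\le4da/\eta$.
\end{proof}

We shall use Poisson processes on countable sets, with points counted according to multiplicity. We need only the Mecke formula~\cite[Theorem~4.4]{LP}. It says that if $\Pi$ has finite intensity $\lambda$ and $F\ge0$, then
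\begin{equation}\label{E:mecke}
\E\sum_{\substack{z_1,\dots,z_m\in\Pi\\ \text{distinct}}}F\big(z_1,\dots,z_m,\Pi\setminus\{z_1,\dots,z_m\}\big)=\sum_{z_1,\dots,z_m}\lambda_{z_1}\cdots\lambda_{z_m}\,\E F(z_1,\dots,z_m,\Pi).
\end{equation}

\begin{lemma}\label{L:level}
Let $l\in\Z$, $0<\delta\le1$, $X_0\subset X$ and $Y_0\subset Y$. Put $E=\{(x,y)\in X_0\times Y_0:\ell(x,y)=l\}$ and $M=\max\{\mu(X_0),\nu(Y_0)\}$. If $\pi(E)\ge\delta M>0$, then
\[
T_2\gtrsim\delta^c\,2^{-l(\frac1p-\frac1q)}\,C.
\]
\end{lemma}

\begin{proof}
Put $s=2^l$ and $B_x=\{y:(x,y)\in E\}$. The row $sk(x,\cdot)$ is at least $1$ on $B_x$, so $\nu(B_x)\le s$. Since $(\mu\times\nu)(E)\ge\delta sM/2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:cs}
\sum_{x,x'}\nu(B_x\cap B_{x'})\mu_x\mu_{x'}=\sum_{y\in Y_0}\mu(\{x:y\in B_x\})^2\nu_y\ge\tfrac14\delta^2s^2M.
\end{equation}

Next we show that few pairs contribute to this sum. Take a Poisson process on $X_0$ with intensity $\mu/(2s)$, and attach the row $sk(x,\cdot)$ to each of its points. By~\eqref{E:stoch}, the sum of all these rows at a given $y$ has expectation at most $\frac12$. Hence it is smaller than $1$ with probability at least $\frac12$. Two points $x,x'$ of the process are neighbours if the remaining rows have sum smaller than $1$ at some point of $B_x\cap B_{x'}$. The expected number of ordered pairs of neighbours is at most $2d\cdot M/(2s)$. So~\eqref{E:mecke} yields
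\begin{equation}\label{E:few}
(\mu\times\mu)\big(\{(x,x'):B_x\cap B_{x'}\ne\emptyset\}\big)\le8dsM.
\end{equation}

Put $\gamma=\delta^2/(64d)$. By~\eqref{E:few}, the pairs with $\nu(B_x\cap B_{x'})<\gamma s$ contribute at most $\delta^2s^2M/8$ to~\eqref{E:cs}. The other pairs therefore have measure at least $\delta^2sM/8$. Consequently, there is an $x_0\in X_0$ such that the set
\[
X_1=\{x:\nu(B_x\cap B_{x_0})\ge\gamma s\}
\]
satisfies $\mu(X_1)\ge\gamma s$.

Draw $\bx_1,\bx_2,\bx_3$ independently from $\mu$ conditioned on $X_1$. By H\"older's inequality,
\[
\E\,\nu(B_{\bx_1}\cap B_{\bx_2}\cap B_{\bx_3})\ge\sum_{y\in B_{x_0}}\Prob(y\in B_{\bx_1})^3\nu_y\ge\frac{(\gamma s)^3}{s^2}=\gamma^3s.
\]
The random variable on the left never exceeds $s$. Apply Lemma~\ref{L:peak} to the rows $sk(\bx_1,\cdot)$ and $sk(\bx_2,\cdot)$, with $a=1/\gamma$ and $\eta=\gamma^3/2$. We find points $x_1,x_2$ such that
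\[
\psi:=s\min\{k(x_1,\cdot),k(x_2,\cdot)\}\le16d\gamma^{-4}
\qquad\text{and}\qquad
\E\,\nu(B_{x_1}\cap B_{x_2}\cap B_{\bx_3})\ge\tfrac12\gamma^3s.
\]
The first property and~\eqref{E:stoch} give $\sum_y\psi(y)^{p'}\nu_y\le(16d\gamma^{-4})^{p'-1}s$. Since $\psi\ge1$ on $B_{x_1}\cap B_{x_2}$, the second one shows that the $\mu$-average of $k(\psi^{p'-1}\nu)$ over $X_1$ is at least $\gamma^3/2$. Thus $\|k(\psi^{p'-1}\nu)\|_{q,\mu}\ge\frac12\gamma^3(\gamma s)^{1/q}$, and the assertion follows from~\eqref{E:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:test}]
We have to prove that $C\lesssim T_2$, and we may assume that $T_2<\infty$. Then the rows at points of $\supp w$ have finite norm $\|\cdot\|_{p',\sigma}$. Restricting $w$ to a finite set does not increase $T_2$, and $C$ is the supremum of the best constants for such restrictions. So we may assume that $\supp w$ is finite and $0<C<\infty$, and use Lemma~\ref{L:normal}.

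By~\eqref{E:tail}, $\pi(\{\ell\le1\})\ge\frac12$. Hence there is an $l\le1$ with
\begin{equation}\label{E:l}
\pi(\{\ell=l\})\ge\tfrac14(2-l)^{-2}.
\end{equation}
Lemma~\ref{L:level} with $X_0=X$ and $Y_0=Y$ gives
\begin{equation}\label{E:gain}
T_2\gtrsim(2-l)^{-c}\,2^{-l(\frac1p-\frac1q)}\,C.
\end{equation}
Since $p<q$, the factor in front of $C$ is bounded away from zero for $l\le1$. The last assertion of the theorem follows from Theorem~\ref{T:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:muck}]
Concatenation of walks gives
\begin{equation}\label{E:concat}
K(x,y)\ge K(x,z)K(z,y),\qquad\text{and so}\qquad K(f\sigma)(x)\ge K(x,z)K(f\sigma)(z).
\end{equation}
Hence $A\le C$.

Conversely, let $A<\infty$. As $K(x,x)=1$, the rows at points of $\supp w$ have finite norm. As before, we may therefore assume that Lemma~\ref{L:normal} applies. Choose $l\le1$ satisfying~\eqref{E:l}. From~\eqref{E:gain} and $T_2\le C$ we get $|l|\lesssim1$. Consequently, the set $E=\{\ell=l\}$ satisfies $(\mu\times\nu)(E)\gtrsim1$, and
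\begin{equation}\label{E:flat}
K(x,y)\approx C\,g(x)^{q'-1}f(y)^{p-1}\qquad\text{for $(x,y)\in E$}.
\end{equation}
For each $(x,y)\in E$, fix a walk $\Gamma_{xy}$ from $y$ to $x$ of weight at least $\frac12K(x,y)$.

Let $t=2d+1$, with $d$ from Lemma~\ref{L:minor}. Draw $\bx_1,\dots,\bx_t$ from $\mu$ and $\by_1,\dots,\by_t$ from $\nu$, all independently. By two applications of Jensen's inequality, all $t^2$ pairs $(\bx_i,\by_j)$ lie in $E$ with probability at least $(\mu\times\nu)(E)^{t^2}\gtrsim1$. In that event we apply Lemma~\ref{L:minor} to the complete bipartite graph, which has $t^2>2dt$ edges. It shows that $\Gamma_{\bx_i\by_j}$ meets $\Gamma_{\bx_{i'}\by_{j'}}$ for some $i\ne i'$ and $j\ne j'$. By symmetry and averaging, there are a pair $(x,y)\in E$ and a set $\Omega\subset E$ with $(\mu\times\nu)(\Omega)\gtrsim1$ such that
\[
(x,y')\in E,\qquad(x',y)\in E,\qquad\Gamma_{x'y'}\text{ meets }\Gamma_{xy}\qquad\text{for all $(x',y')\in\Omega$}.
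\]

Let $y=z_0,z_1,\dots,z_n=x$ be the vertices of $\Gamma_{xy}$. Let $\alpha_i$ and $\beta_i$ be the weights of its parts before and after $z_i$. For $(x',y')\in\Omega$, choose $i=i(x',y')$ such that $z_i$ lies on $\Gamma_{x'y'}$. Then
\[
\big[\beta_iK(z_i,y')\big]\big[K(x',z_i)\alpha_i\big]\ge\tfrac14K(x,y)K(x',y')\ge\tfrac1{16}K(x,y')K(x',y).
\]
The second inequality follows from~\eqref{E:k}, since all four pairs have the same level. By~\eqref{E:concat}, the two brackets are at most $K(x,y')$ and $K(x',y)$, respectively. Hence
\begin{equation}\label{E:both}
\beta_iK(z_i,y')\ge\tfrac1{16}K(x,y')\qquad\text{and}\qquad K(x',z_i)\alpha_i\ge\tfrac1{16}K(x',y).
\end{equation}
Again by~\eqref{E:concat}, the first left-hand side is nondecreasing in $i$ and the second is nonincreasing.

Let $m$ be a median of $i(x',y')$ on $\Omega$ with respect to $\mu\times\nu$. Then the first inequality in~\eqref{E:both} holds with $i=m$ on a set of points $y'$ of $\nu$-measure $\gtrsim1$. The second holds with $i=m$ on a set of points $x'$ of $\mu$-measure $\gtrsim1$. For these points we have $(x,y'),(x',y)\in E$, so~\eqref{E:flat} gives
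\[
\beta_m\|K(z_m,\cdot)\|_{p',\sigma}\gtrsim Cg(x)^{q'-1},\qquad\alpha_m\|K(\cdot,z_m)\|_{q,w}\gtrsim Cf(y)^{p-1}.
\]
We multiply these estimates and use $\alpha_m\beta_m\le K(x,y)\lesssim Cg(x)^{q'-1}f(y)^{p-1}$. The result is $A\gtrsim C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sup}]
The lower estimate of $C'$ follows from~\eqref{E:concat}. For the upper one, it suffices to bound
\[
\sum_{n\in Z_0}w_n\big[U(x(n),n)K(f\sigma)(x(n))\big]^q
\]
uniformly over finite sets $Z_0\subset Z$ and maps $n\mapsto x(n)$. This is done by Theorem~\ref{T:muck}, applied to the weight $\widetilde w_x=\sum_{n\in Z_0,\,x(n)=x}U(x,n)^qw_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
If (i) holds, then all graphs in $\mathcal C$ are $\KK_h$-minor-free for some $h$. So (ii) and (iii) follow from Theorems~\ref{T:muck} and~\ref{T:test}. It remains to show that both fail for the class of all graphs. The example works for $1<p\le q<\infty$.

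Fix an integer $n\ge\max\{p',q\}+2$. Let $Y$ and $X$ be the sets of points and of hyperplanes of the $n$-dimensional projective space over a field with $Q$ elements. Draw an arc of weight $1$ from each point to each hyperplane containing it, and put $\sigma=\chi_Y$ and $w=\chi_X$. For every order $r$, the restriction of $K$ to $X\times Y$ is the incidence matrix. The choice $f=1$ gives $C\gtrsim Q^{\frac n{p'}+\frac nq-1}$, whereas $A\lesssim Q^{\frac{n-1}{p'}}+Q^{\frac{n-1}q}$.

On $Y$, a minimum of three rows is a multiple of $\chi_S$, where $S$ is a subspace of codimension $j\in\{1,2,3\}$. At most $O(Q^2)$ hyperplanes contain $S$, and the others meet it in $O(Q^{n-j-1})$ points. The testing quotient is thus
\[
\lesssim Q^{\frac{n-j}{p'}}\big(Q^{\frac nq-1}+Q^{\frac2q}\big)\lesssim Q^{-\frac1{p'}}C.
\]
By projective duality, $T_3^*\lesssim Q^{-1/q}C$. As $T_2\le T_3$, each of $A$, $T_2$, $T_3$ and $T_3^*$ is smaller than $C$ by a positive power of $Q$.
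\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:regular}]
We may assume that the interval has at least two points. Given $[a,b]$ with $a<b$, let $m\in[a,b)$ be the largest index with $U(m,b)\ge U(a,b)/(2\kappa)$. Then also $U(a,m+1)\ge U(a,b)/(2\kappa)$. Indeed, this is trivial if $m+1=b$, and otherwise it follows from~\eqref{E:reg}. Split $[a,b]$ into $[a,m]$ and $[m+1,b]$. We start with the given interval and continue until only points remain.

Take two copies of the given interval, each with arcs $i\to i+1$ of weight $1$. For every split interval and all $s\le t$ in $\{a,m,m+1,b\}$ with $U(s,t)>0$, add an arc of weight $U(s,t)$ from $s$ in the first copy to $t$ in the second. The sets consisting of both copies of $\{a,m,m+1,b\}$ form a tree decomposition of width at most $7$. Hence there is no $\KK_9$ minor.

The walk kernel from $i$ in the first copy to $n$ in the second is the largest weight of an added arc with $i\le s\le t\le n$. It vanishes for $i>n$, equals $U(i,i)$ for $i=n$, and is at most $U(i,n)$ for $i<n$. In the last case, let $[a,b]$ be the smallest interval of the construction containing $[i,n]$. Then $i\le m<n$ and
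\[
U(i,n)\le\kappa^2\big(U(i,m)+U(m,m+1)+U(m+1,n)\big).
\]
If $i<m$, the smallest interval of the construction containing $[i,m]$ has the form $[a',m]$ and is split at some $m'\ge i$. So $U(i,m)\le U(a',m)\le2\kappa U(m',m)$. The term $U(m+1,n)$ is treated symmetrically. Thus each of the three terms is at most $2\kappa$ times the walk kernel.
\end{proof}

\section{Proof of the result of Section~\ref{S:3}}\label{S:5}

For $p=q$ the gain in~\eqref{E:gain} disappears, and $\pi$ may be spread over many levels. We shall therefore make different levels interact.

Throughout this section the hypotheses of Theorem~\ref{T:diag} are in force. Then $C$ is finite, and we may assume that $C>0$. We use the notation introduced in and after Lemma~\ref{L:normal}. The normalization is symmetric, so the analogue of~\eqref{E:transfer} holds for $k^*$ and $T_m^*$. Put
\[
m_0=\log^*N+3,\qquad n=4m_0+1,\qquad\eps=\frac1{5n},\qquad I=\Z\cap[-\log_2N-4,\,4].
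\]
By~\eqref{E:stoch}, $k(x,y)>16N$ implies $\nu_y<1/(16N)$. Together with~\eqref{E:tail} this gives
\begin{equation}\label{E:range}
\pi(\{\ell\in I\})\ge\tfrac78.
\end{equation}

For $x\in X$ and $l\in\Z$, let $u_x(l)$ be the least positive integer $u$ such that $\pi(\{l\le\ell<l+u\}\,|x)\ge\eps$, and let $u_x(l)=\infty$ if there is none. We define $u_y(l)$ for $y\in Y$ in the same way. Each level lies in exactly $u$ of the intervals $[l,l+u)$. Hence
\begin{equation}\label{E:count}
\#\{l:u_x(l)\le R\}\le R/\eps\qquad\text{for every $R\ge1$},
\end{equation}
and the same holds for $u_y$.

Let $\lambda_0\ge1$ be a parameter. We say that a pair $(x,y)$ is \textit{far above} a number $t\in I$ if
\[
\ell(x,y)\in I,\qquad\lambda:=\ell(x,y)-t\ge\lambda_0\qquad\text{and}\qquad u_x(\ell(x,y))\le8\cdot2^{\lambda/2}.
\]
The next lemma is a Harnack inequality in probability. If one row is large at two points, then a row seen from the first point at a much higher level has a fair chance of being comparably large at the second.

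\begin{lemma}\label{L:harnack}
Let $(\bx,\bt,\by)$ be a random element of $X\times\Z\times Y$ such that $\bx$ has distribution $\mu$. Given this element, draw $\bx'$ from $\pi(\cdot\,|\by)$. Let $\mathcal F$ be a set of quadruples $(x,t,y,x')$ such that $\ell(x,y)\le t\in I$ and $(x',y)$ is far above $t$. Assume that
\[
\Prob\big((\bx,\bt,\by,\bx')\in\mathcal F\big)\ge\delta>0\qquad\text{and}\qquad2^{\lambda_0}\ge(\delta\eps)^{-c_0},
\]
where $c_0$ is a sufficiently large constant depending only on $d$. Let $(\by_1,\bx_1)$ and $(\by_2,\bx_2)$ be conditionally independent copies of $(\by,\bx')$ given $(\bx,\bt)$. Then, with probability $\gtrsim(\delta\eps)^{2d}$, both quadruples $(\bx,\bt,\by_i,\bx_i)$ belong to $\mathcal F$ and
\[
k(\bx_1,\by_2)\ge\frac1{8d}\,k(\bx_1,\by_1).
\]
\end{lemma}

\begin{proof}
Put $D=2d$, $L_0=\lambda_0$ and $L_{j+1}=2^{L_j/(4D)}$. If $c_0$ is large, then $L_{j+1}\ge4DL_j$, and so $L_{j+2}\ge2^{L_j}$. On $\mathcal F$ the gap $\ell(x',y)-t$ lies between $\lambda_0$ and $\log_2N+8$. This range is covered by $O(1/\eps)$ of the intervals $[L_j,L_{j+1})$. Fix $j$ such that the part $\mathcal F'$ of $\mathcal F$ with gap in $[L_j,L_{j+1})$ has probability $\gtrsim\delta\eps$.

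Take $D$ conditionally independent copies $(\by_i,\bx_i)$. By Jensen's inequality, all $D$ quadruples belong to $\mathcal F'$ with probability $\gtrsim(\delta\eps)^D$. Let $\mathcal E$ be the event that this happens and, in addition,
\begin{equation}\label{E:apart}
2^{\ell(\bx_i,\by_i)}k(\bx_i,\by_{i'})<\frac1{2D}\qquad\text{whenever $i\ne i'$}.
\end{equation}
We shall prove that
\begin{equation}\label{E:rare}
\Prob(\mathcal E)\lesssim\eps^{-1}2^{-\lambda_0/4}.
\end{equation}
For large $c_0$ it follows that, with probability $\gtrsim(\delta\eps)^D$, all quadruples are in $\mathcal F'$ and~\eqref{E:apart} fails for some $i,i'$. By symmetry we may take $(i,i')=(1,2)$ at the cost of a factor $D^2$, and the lemma follows.

Fix $t\in I$ and integers $\lambda_1,\dots,\lambda_D\in[L_j,L_{j+1})$, and put $l_i=t+\lambda_i$. Let $\mathcal E'$ be the part of $\mathcal E$ on which $\bt=t$ and $\ell(\bx_i,\by_i)=l_i$ for all $i$. Put
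\[
X_i=\{x:u_x(l_i)\le8\cdot2^{\lambda_i/2}\},\qquad\theta=\frac1{4D(D+1)}.
\]
We take independent Poisson processes $\Pi_0,\dots,\Pi_D$ and attach a row to each of their points.
\begin{itemize}
\item The intensity of $\Pi_0$ is $\theta2^{-t}$ times the distribution of $(\bx,\bt,\by_1,\dots,\by_D)$. A point with first coordinate $x$ carries the row $2^tk(x,\cdot)$.
\item For $i\ge1$, the intensity of $\Pi_i$ is $\theta2^{-l_i}\mu$ restricted to $X_i$. A point $x$ carries the row $2^{l_i}k(x,\cdot)$.
\end{itemize}
By~\eqref{E:stoch}, the sum of all rows at a given $y$ has expectation at most $(D+1)\theta=1/(4D)$. So, for any $D$ given points of $Y$, with probability at least $\frac12$ this sum is smaller than $\frac12$ at each of them.

Call a point $(x,t,y_1,\dots,y_D)$ of $\Pi_0$ \textit{successful} if there are points $x_i\in\Pi_i$, $i=1,\dots,D$, with two properties. First, they complete it to an outcome in $\mathcal E'$. Second, the rows of all points other than these $D+1$ have sum smaller than $\frac12$ at each $y_i$. The row of $x_i$ is at least $1$ at $y_i$, so the second property makes the points $x_i$ unique. Let $S$ be the number of successful points. On $\mathcal E'$ we have $x_i\in X_i$ and $\pi(x_i|y_i)<2^{1-l_i}\mu_{x_i}$. Applying~\eqref{E:mecke} to the disjoint union of the processes, we obtain
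\begin{equation}\label{E:S}
\E S\ge\tfrac12\,\theta^{D+1}\,2^{-D}\,2^{-t}\,\Prob(\mathcal E').
\end{equation}

A successful point is a neighbour of each of its points $x_i$. Indeed, at $y_i$ both their rows are at least $1$, while by~\eqref{E:apart} all other rows have sum smaller than $1$. These pairs remain neighbours when the unsuccessful points of $\Pi_0$ are deleted. Thinness now gives $DS\le d\,(S+\sum_{i\ge1}\#\Pi_i)$, that is, $S\le\sum_{i\ge1}\#\Pi_i$. Taking expectations and using~\eqref{E:S}, we get
\[
\Prob(\mathcal E')\lesssim\sum_{i=1}^D2^{-\lambda_i}\mu\big(\{x:u_x(t+\lambda_i)\le8\cdot2^{\lambda_i/2}\}\big).
\]
By~\eqref{E:count}, the sum of the right-hand side over $t$ is $\lesssim\eps^{-1}2^{-L_j/2}$. There are at most $L_{j+1}^D=2^{L_j/4}$ choices of $(\lambda_1,\dots,\lambda_D)$. This proves~\eqref{E:rare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:diag}]
The lower estimate follows from~\eqref{E:row} and duality. For the upper one, we show that $\max\{T_3,T_3^*\}\gtrsim\eps^cC$.

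We shall use Lemma~\ref{L:harnack} twice, each time with a number $\delta\ge\eps^c$ which does not depend on $\lambda_0$. We can therefore fix $\lambda_0$ so that the lemma applies both times and $2^{\lambda_0}\le\eps^{-c}$.

\smallskip
\textit{Step 1: the choice of levels.} Put
\[
\mathcal G=\{(x,y):\ell(x,y)\in I,\ u_x(\ell(x,y))\le u_y(\ell(x,y))\}.
\]
In view of~\eqref{E:range}, after passing to the dual inequality if necessary, we may assume that $\pi(\mathcal G)\ge\frac25$. Then the set $Y_*=\{y:\pi(\mathcal G\,|y)\ge\frac15\}$ satisfies $\nu(Y_*)\ge\frac15$.

Let $y\in Y_*$. Taking quantiles, we find $a_0\le a_1\le\dots\le a_n$ in $I$, depending on $y$, such that each of the sets
\[
\mathcal G_i(y)=\{x:(x,y)\in\mathcal G,\ a_i\le\ell(x,y)\le a_{i+1}\},\qquad0\le i<n,
\]
has $\pi(\cdot\,|y)$-measure at least $\eps$. If $i\le n-2$, $x\in\mathcal G_i(y)$ and $l=\ell(x,y)$, then $[l,a_{i+2}]\supset[a_{i+1},a_{i+2}]$. Hence
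\begin{equation}\label{E:u}
u_x(l)\le u_y(l)\le a_{i+2}-l+1.
\end{equation}

We claim that for every $j\le n-2m_0$ there is an $i$ with $j\le i\le j+2m_0-2$ and
\begin{equation}\label{E:tower}
a_{i+2}-a_j+1\le8\cdot2^{(a_i-a_j)/2}.
\end{equation}
Otherwise the numbers $b_s=(a_{j+2s}-a_j)/2$ satisfy $b_0=0$ and $b_{s+1}>2^{b_s}$ for $s<m_0$. Then $\log^*b_{m_0}\ge m_0$, which is impossible because $b_{m_0}\le\frac12\log_2N+4$.

Choose $i=i(y)$ satisfying~\eqref{E:tower} for $j=2$. Then choose $i'=i'(y)$ satisfying~\eqref{E:tower} for $j=i+1$. Let $Y_1$ be the set of those $y\in Y_*$ for which
\[
a_i-a_2\ge\lambda_0\qquad\text{and}\qquad a_{i'}-a_{i+1}\ge\lambda_0.
\]

\smallskip
\textit{Step 2: the case $\nu(Y_1)<\frac1{10}$.} Put $R=8\cdot2^{\lambda_0/2}$, and let $y\in Y_*\setminus Y_1$. By~\eqref{E:u} and~\eqref{E:tower}, we have $u_x(\ell(x,y))\le u_y(\ell(x,y))\le R$ either for all $x\in\mathcal G_i(y)$ or for all $x\in\mathcal G_{i'}(y)$. Put $X^l=\{x:u_x(l)\le R\}$ and $Y^l=\{y:u_y(l)\le R\}$. Using also~\eqref{E:count}, we get
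\[
\sum_l\pi\big(\{\ell=l\}\cap(X^l\times Y^l)\big)\ge\frac\eps{10},\qquad\sum_l\big(\mu(X^l)+\nu(Y^l)\big)\le\frac{2R}\eps.
\]
So Lemma~\ref{L:level} applies for some $l$ with $\delta=\eps^2/(20R)$. It gives $T_3\ge T_2\gtrsim\eps^cC$, as required.

From now on we assume that $\nu(Y_1)\ge\frac1{10}$. For $y\in Y_1$, we call the pair $(x,y)$ \textit{low}, \textit{middle} or \textit{high} if $x$ belongs to $\mathcal G_0(y)$, $\mathcal G_i(y)$ or $\mathcal G_{i'}(y)$, respectively. By~\eqref{E:u} and~\eqref{E:tower}, a middle pair is far above every $t\in I$ with $t\le a_2$. Likewise, a high pair is far above every $t\in I$ with $t\le a_{i+1}$.

\smallskip
\textit{Step 3: truncated rows survive $k^*k$.} For $x\in X$ and $l\in\Z$, put
\[
\rho_{x,l}=\min\{2^lk(x,\cdot),1\}^{p'},\qquad M_{x,l}=\sum_y\rho_{x,l}(y)\nu_y,\qquad\alpha_{x,l}=k(\rho_{x,l}\nu),\qquad\beta_{x,l}=k^*(\alpha_{x,l}\mu).
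\]
By~\eqref{E:stoch}, the functions $\alpha_{x,l}$ and $\beta_{x,l}$ take values in $[0,1]$, and $\|\alpha_{x,l}\|_{p',\mu}^{p'}\le M_{x,l}$. Since $p'>1$, we have $\sum_l2^{-l}\min\{2^ls,1\}^{p'}\lesssim s$ for $s\ge0$. Therefore
\begin{equation}\label{E:pack}
\sum_{x,l}2^{-l}\mu_xM_{x,l}\lesssim1.
\end{equation}

Draw $\bx$ from $\mu$. Then draw $\by$ and $\by_0$ independently from $\pi(\cdot\,|\bx)$, and put $\bt=\ell(\bx,\by_0)$. Let $\mathcal F$ consist of the quadruples in which $(x,y)$ is low, $\ell(x,y)\le t\le a_2(y)$ and $(x',y)$ is middle. Given that $(\bx,\by)$ is a particular low pair, the condition on $\bt$ holds with probability at least $\eps$, by~\eqref{E:u}. Hence $\mathcal F$ has probability at least $\eps^3/10$.

By Lemma~\ref{L:harnack}, with probability $\gtrsim\eps^{8d}$ the pair $(\bx_1,\by_1)$ is middle and
\[
\rho_{\bx_1,\ell(\bx_1,\by_1)}(\by_2)\ge(8d)^{-p'}.
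\]
The pair $(\bx_1,\by_1)$ has distribution $\pi$. Given this pair, $\bx$ has distribution $\pi(\cdot\,|\by_1)$, and then $\by_2$ has distribution $\pi(\cdot\,|\bx)$. So the conditional expectation of the left-hand side is $\beta_{\bx_1,\ell(\bx_1,\by_1)}(\by_1)$. It follows that there is a $\delta_1\approx\eps^{8d}$ such that the set
\[
\mathcal M=\{(x,y)\text{ middle}:\beta_{x,\ell(x,y)}(y)\ge\delta_1\}
\]
satisfies $\pi(\mathcal M)\ge\delta_1$.

\smallskip
\textit{Step 4: truncation by two further rows.} The constant $1$ in the definition of $\rho_{x,l}$ is not a row, so we have to replace it. Draw $(\bx,\by)$ from $\pi$ and put $\bt=\ell(\bx,\by)$. Let $\mathcal F$ now consist of the quadruples in which $(x,y)\in\mathcal M$, $t=\ell(x,y)$ and $(x',y)$ is high. Its probability is at least $\delta_1\eps$. By Lemma~\ref{L:harnack}, there is a $\delta_2\approx(\delta_1\eps^2)^{2d}$ such that
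\[
\Prob\Big(\beta_{\bx,\bt}(\by_2)\ge\delta_1,\ \frac{k(\bx_1,\by_2)}{k(\bx_1,\by_1)}\ge\frac1{8d}\Big)\ge\delta_2.
\]
Given $(\bx,\bt,\by_1,\by_2)$, draw $\bx'$ and $\bx''$ independently from $\pi(\cdot\,|\by_1)$, and put
\[
\psi=\min\Big\{2^{\bt}k(\bx,\cdot),\ \frac{k(\bx',\cdot)}{k(\bx',\by_1)},\ \frac{k(\bx'',\cdot)}{k(\bx'',\by_1)}\Big\}.
\]
We have $\ell(\bx,\by_2)=\bt$, so the first of these rows is at least $1$ at $\by_2$. By the Cauchy--Schwarz inequality, $\beta_{\bx,\bt}(\by_2)\ge\delta_1$ and $\psi(\by_2)\ge1/(8d)$ hold together with probability at least $\delta_2^2$.

Given $\by_1$, each of the last two rows has expectation at most $1$ at every point, by~\eqref{E:stoch}. Apply Lemma~\ref{L:peak} with $\eta=\delta_2^2/2$, and put $\Lambda=16d/\delta_2^2$. We obtain
\begin{equation}\label{E:event}
\Prob\Big(\sup\psi\le\Lambda,\ \beta_{\bx,\bt}(\by_2)\ge\delta_1,\ \psi(\by_2)\ge\frac1{8d}\Big)\ge\frac{\delta_2^2}2.
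\end{equation}

\smallskip
\textit{Step 5: testing.} Fix an outcome with $(\bx,\bt)=(x,l)$ and $\sup\psi\le\Lambda$. Then $\psi^{p'}\le\Lambda^{p'}\rho_{x,l}$. By H\"older's inequality and~\eqref{E:transfer},
\[
\sum_y\psi(y)^{p'-1}\beta_{x,l}(y)\nu_y=\sum_zk(\psi^{p'-1}\nu)(z)\,\alpha_{x,l}(z)\mu_z\le\frac{T_3}C\Lambda^{p'-1}M_{x,l}.
\]
Consequently,
\[
\nu\Big(\Big\{\beta_{x,l}\ge\delta_1,\ \psi\ge\frac1{8d}\Big\}\Big)\lesssim\frac{T_3}C\,\frac{\Lambda^{p'-1}}{\delta_1}M_{x,l}.
\]
Given $(\bx,\bt)$, the point $\by_2$ is independent of $\psi$. Moreover,
\[
\Prob(\bx=x,\ \bt=l,\ \by_2=y)\le2^{1-l}\mu_x\nu_y.
\]
Hence~\eqref{E:event} and~\eqref{E:pack} yield
\[
\delta_2^2\lesssim\frac{T_3}C\,\frac{\Lambda^{p'-1}}{\delta_1}\sum_{x,l}2^{-l}\mu_xM_{x,l}\lesssim\frac{T_3}C\,\frac{\Lambda^{p'-1}}{\delta_1}.
\]
Each of $\delta_1$, $\delta_2$ and $1/\Lambda$ is equivalent to a fixed power of $\eps$. Thus $T_3\gtrsim\eps^cC$. Since $1/\eps\approx\log^*N$, the upper estimate follows. The last assertion of the theorem follows from Theorem~\ref{T:thin}.
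\end{proof}

\end{document}
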